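# The degree sequences of outerplanar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit necessary and sufficient conditions for a sequence of integers to be the degree sequence of an outerplanar graph. The conditions can be tested, and a realization constructed, in linear time. As a special case we obtain the degree sequences of triangulated polygons.

## 1. Introduction

Graphs are finite and simple. A sequence is *outerplanar* if it is the degree sequence of some outerplanar graph. Throughout, $d=(d_1,\dots,d_n)$ is a sequence of positive integers with even sum $2m$, and $n_j$ is the number of entries equal to $j$. Exponents in sequences denote repetition, and $x^+=\max(x,0)$. If $m<n$, then $d$ is realized by a forest, so we assume $m\ge n$.

### Previous work

Bar-Noy, Böhnlein, Peleg, Ran and Rawitz [3] describe the characterization of outerplanar sequences as a problem that has been open for about half a century; see also [2, 9]. The following results were known.

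* Sysło [10] and Jao and West [6] gave necessary conditions, and [2] gives a sufficient one. A. R. Rao [8] characterized the degree sequences of cacti.
* For maximal outerplanar graphs, Li and Zuo [7] settled the case $n_2\le4$. (The preprint of [4] credits Li and Mao with a characterization for maximal outerplanar graphs. I have not seen that paper. The later account in [1] records only cases with $n_2\le 4$.)
* The best general result is the approximation theorem of [1]. In polynomial time, it either shows that $d$ is not outerplanar or realizes $d$ by a graph with a *two*-page book embedding. Outerplanar graphs are those with a one-page embedding.
* Bose et al. [4] characterized the degree sequences of 2-trees. For planar graphs, Zhang and Tian [11] recently proved that the realization problem is strongly NP-complete.

### Results

We solve the outerplanar problem for all sequences. For $k\ge0$ put
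$$V_k=\{i:d_i\ge 2k+2\},\qquad p_k=|V_k|,$$
$$s_0=2n-3-m-n_1,\qquad s_{k+1}=2s_k+p_{k+1}-n_{2k+2}.$$
Let $K$ be the least $k$ such that $s_k<0$ or $n_{2k+2}\le 2s_k+2$. It exists because $n_{2k+2}=0$ for large $k$. Put
$$s=s_K,\qquad \alpha=n_1+n_3+\dots+n_{2K+1},\qquad \beta=s_0+\dots+s_{K-1}.$$
Let $F$ be the sequence consisting of $\alpha$ ones and the numbers $d_i-2K$ for $i\in V_K$. Let $\omega_j$ be the multiplicity of $j$ in $F$. When $s\ge0$, the *price list* consists of

* a term $0$ for each entry $1$ of $F$,
* a term $(a-2)/2$ for each even entry $a$ of $F$, and
* $s$ further terms equal to $1$.

**Theorem 1.** *Suppose that $m\ge n$ and that $d$ has an odd entry. Then $d$ is outerplanar if and only if all of the following hold.*

*(a) $s\ge0$.*

*(b) The price list has at least two terms, and its two smallest terms sum to at most $\beta$.*

*(c) If $K\ge1$, neither of these exceptions occurs:*

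* *(A) $\omega_1+\omega_2+\beta=2$, $\omega_4=0$, and $s+\beta$ is odd;*
* *(B) $F=(a,a',2^{2s+1})$, where $a,a'\ge3$ are odd.*

For sequences with no odd entry, let $\varepsilon\in\{0,1,2\}$ be the residue of $m$ modulo 3. Put
$$t_1=\lceil 2m/3\rceil-n+1,\qquad \sigma_0=2n-3-m,$$
$$t_{k+1}=2t_k-p_k+1,\qquad \sigma_k=2p_k-3-3t_k\qquad(k\ge1).$$

**Theorem 2.** *Suppose that every entry of $d$ is even. If $t_1\le0$, then $d$ is outerplanar. Otherwise $d$ is outerplanar if and only if there is an $L\ge1$ such that $t_1,\dots,t_L>0\ge t_{L+1}$ and*
$$\sigma_0\ge\varepsilon,\qquad \sigma_k\ge0\ \ (1\le k<L),\qquad t_L\le \sigma_{L-1}+1+\sum_i\left(\tfrac{d_i}{2}-L-1\right)^+ .$$

**Theorem 3.** *In $O(n)$ time on a word RAM, one can decide whether $d$ is outerplanar and, if so, construct a realization.*

The case $m=2n-3$ characterizes the degree sequences of maximal outerplanar graphs. Equivalently, it determines which multisets $\{d_i-1\}$ can be ordered as the quiddity sequence of a Conway–Coxeter frieze [5].

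The inequalities $s_0\ge0$ and $s_1\ge0$ appear in [1], but inequalities of every depth are needed. Start from $(5^2,2^4)$, and $k$ times replace the current sequence $(d_1,\dots,d_n)$ by $(d_1+2,\dots,d_n+2,2^n)$. The result has $K=k+1$, $s_0=\dots=s_k=0$ and $s_{k+1}=-2$. As another example, the sequence $(7,5,4^5,2^5)$, which [11] excludes by a direct argument, is an instance of (B).

### Method

Bose et al. [4] remove degree-2 entries in batches. They strengthen the induction hypothesis so that an ear is available next to the vertex whose degree must be restored. They also treat all-even sequences separately, through the inequality $n_2\ge n/3+1$.

We use the same plan, but remove a whole layer of ears at once. Our strengthened hypothesis, called *liftability*, supplies ears at all the required vertices simultaneously. When $L=1$ and $\sigma_0=\varepsilon=0$, the last inequality of Theorem 2 is exactly theirs.

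Deleting the outer cycle once, and adding an outer cycle to a caterpillar, are used in [1]. Reductions by pendant edges and triangles are used for cacti in [3].

## 2. Peeling and lifting

We use the following standard facts. A graph is outerplanar if and only if its blocks are. A 2-connected outerplanar graph consists of a Hamilton cycle and noncrossing chords, and it has at least two vertices of degree 2. An outerplanar graph with at least two vertices has two vertices of degree at most 2.

A *MOP* is a triangulated polygon, that is, an outerplanar graph with $N\ge3$ vertices and $2N-3$ edges. An *ear* of a MOP is a vertex of degree 2. The *diamond* is the MOP on four vertices.

Define
$$q_k=2p_k-3-s_k,\quad m_k=q_k+n_{2k+1},\quad \alpha_k=\sum_{j<k}n_{2j+1},\quad \beta_k=\sum_{j<k}s_j .$$
Thus $\alpha=\alpha_{K+1}$ and $\beta=\beta_K$. Since $p_k=n_{2k+2}+n_{2k+3}+p_{k+1}$, we have
$$m_0=m,\qquad m_{k+1}=p_k-2s_k-3=2q_k-3(p_k-1). \tag{1}$$
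We also have
$$\sum_i(d_i-2k)^+=2m_k+\alpha_k+2\beta_k, \tag{2}$$
because this holds for $k=0$, and both sides decrease by $2p_k+n_{2k+1}$ when $k$ increases by one.

### 2.1 Peeling

For an outerplanar graph $H$, let $v(H)$, $e(H)$, $c(H)$, $\mathrm{br}(H)$ and $\mathrm{bl}(H)$ count its vertices, edges, components, bridges and blocks. Isolated vertices do not count as blocks. Let
$$f(H)=\sum_B\bigl(2v(B)-3-e(B)\bigr),$$
where the sum is over the 2-connected blocks. Equivalently, $f(H)$ is the sum of $(\text{length}-3)$ over the inner faces of an outerplane drawing. So $f(H)=0$ exactly when $H$ is chordal.

Let $\partial H$ be obtained by deleting all edges on the outer face. These are the bridges and the edges of the Hamilton cycles of the 2-connected blocks. Summing over blocks gives
$$\mathrm{bl}(H)+f(H)=2\bigl(v(H)-c(H)\bigr)-e(H), \tag{3}$$
$$e(\partial H)=2e(H)-3\bigl(v(H)-c(H)\bigr)+\mathrm{br}(H)+f(H). \tag{4}$$
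If $H$ is chordal, so is $\partial H$, since a chord of a cycle is never on the outer face.

Given an outerplanar realization $G$ of $d$, define
$$G_0=G,\qquad H_k=G_k[V_k],\qquad G_{k+1}=\partial H_k .$$
A vertex that keeps an edge under $\partial$ loses at least two edges. Hence $\deg_{G_k}(i)\le(d_i-2k)^+$.

Consequently, every edge deleted in passing from $G_k$ to $H_k$ has an end $i$ with $d_i=2k+1$ that is a leaf of $G_k$. We call these *leaf edges*. Their number is $n_{2k+1}-\lambda_k$ for some $\lambda_k\ge0$.

Put $\delta_k=e(H_k)-q_k$. Then $\delta_0=\lambda_0$, and (1) and (4) give
$$\delta_{k+1}=2\delta_k+3\bigl(c(H_k)-1\bigr)+\mathrm{br}(H_k)+f(H_k)+\lambda_{k+1}. \tag{5}$$

### 2.2 Lifting

An *end block* is a block containing at most one cut vertex. A connected graph with at least one edge is *liftable* if every block is an edge or a MOP, and every vertex lies in at most two blocks that are not end blocks.

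**Lemma 4.** *If $H$ is liftable, there is a MOP $T$ with $V(T)\supseteq V(H)$ such that $\deg_T(w)=\deg_H(w)+2$ for $w\in V(H)$ and all other vertices are ears. It has $e(H)+3$ vertices.*

*Proof.* Take disjoint copies of the blocks. Attach an ear to every outer edge of each MOP block, and attach two ears to each single-edge block. Each block becomes a MOP on at least four vertices, and each original vertex is adjacent to two new ears.

In an end block, assign to the cut vertex, if there is one, both of its new ears. In any other block, assign to each original vertex one adjacent new ear, using distinct ears for distinct vertices.

For each cut vertex $w$, list its blocks so that only the first and last may fail to be end blocks. For each consecutive pair in the list, choose in each of the two blocks an unused ear assigned to $w$. Let $u,u'$ be the other neighbours of these two ears. Delete the ears, identify the two copies of $w$, and add the edge $uu'$.

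The block–cut-vertex graph is a tree, so each step acts on two different MOPs. It joins them through the triangle $wuu'$ into one MOP. The degree of the merged vertex is the sum of the two old degrees minus 2, and all other degrees are unchanged. So the final MOP $T$ has the stated degrees. Finally, $2e(H)=\sum_w(\deg_T(w)-2)=2v(T)-6$. ∎

**Corollary 5.** *A sequence of $N$ integers with sum $4N-6$, in which two entries equal 2 and all others are at least 3, is realized by a MOP.*

*Proof.* Delete the 2's and subtract 2 from the other entries. This gives $N-2$ positive integers with sum $2(N-2)-2$. They are realized by a caterpillar, which is liftable. Apply Lemma 4. ∎

This corollary is known (see [1]). We call such a MOP a *strip*. The condition on the sum says that the number of 3's is $2+\sum_a(a-4)^+$, where $a$ runs over the entries.

A *$k$-model* of $d$ is a liftable graph $H$ on $\{i:d_i\ge2k+1\}$, with $m_k$ edges, such that the *residuals*
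$$r_i=d_i-2k-\deg_H(i)$$
are nonnegative and at most $\alpha_k$ of them are odd. By (2), the residuals sum to $\alpha_k+2\beta_k$. In particular, a 0-model realizes $d$.

**Lemma 6.** *If $s_0,\dots,s_{k-1}\ge0$ and $d$ has a $k$-model, then $d$ is outerplanar.*

*Proof.* For $j<k$, we turn a $(j+1)$-model $H$ into a $j$-model. Lift $H$ to a MOP $T$. By (1), $T$ has $p_j-2s_j$ vertices, so $n_{2j+2}-2s_j$ of them are new ears. Label these by indices with $d_i=2j+2$. At level $j$ the new vertices have residual 0, and the old vertices keep their residuals.

At most $\alpha_{j+1}$ residuals are odd. So the residuals can be split into a total of $\alpha_{j+1}$ parts equal to 1 and $\beta_{j+1}$ parts equal to 2. For $n_{2j+1}$ of the parts equal to 1, attach a pendant edge at the corresponding vertex. For $s_j$ of the parts equal to 2, attach a pendant triangle.

The added vertices account for exactly the unused indices with $d_i\in\{2j+1,2j+2\}$. The graph has
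$$2(p_j-2s_j)-3+3s_j+n_{2j+1}=m_j$$
edges and at most $\alpha_j$ odd residuals. It is liftable because every block other than $T$ is an end block. ∎

## 3. Necessity in Theorem 1

We first record two facts that follow from the hypotheses of Theorem 1 alone:
$$\sum_{i\in V_K}(d_i-2K)=2q_K+\alpha+2\beta,\qquad q_K\ge p_K\ge1. \tag{6}$$
The equation follows from (2). For $K=0$, the inequality $q_K\ge p_K$ is $m\ge n$. For $K\ge1$, it follows from $s_K=p_K-(n_{2K}-2s_{K-1})\le p_K-3$. If $p_K=0$, the equation forces $\alpha=0$, so $d$ would have no odd entry.

Now let $G$ be an outerplanar realization of $d$. Write $H=H_K$, $\delta=\delta_K$ and $z=\omega_1+\omega_2=\alpha+\omega_2$. For $k<K$, every term in (5) is nonnegative. Thus $\delta\ge0$, and $H$ contains a cycle by (6). By (3),
$$1\le\mathrm{bl}(H)+f(H)=s+1-\delta-2\bigl(c(H)-1\bigr). \tag{7}$$
This proves (a). Equation (5) also shows that
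$$\text{if }K\ge1\text{ and }\delta=0,\text{ then }f(H_0)=0\text{, and hence }f(H)=0. \tag{8}$$

For $i\in V_K$, put $r_i=d_i-2K-\deg_H(i)\ge0$. These residuals sum to $\alpha+2\beta-2\delta$.

**Lemma 7.** *If $\delta=0$, or if $\delta=1$ and $H$ is connected, then at most $\alpha$ residuals are odd.*

*Proof.* Let $R$ consist of the leaf edges at levels $0,\dots,K$ and the bridges of $H_0,\dots,H_{K-1}$. The other edges of $G$ outside $H$ form edge-disjoint cycles. So, modulo 2, $\deg_R(i)\equiv r_i$ for $i\in V_K$, and $\deg_R(i)\equiv d_i$ for $i\notin V_K$. It suffices to show that $R$ has at most $\alpha$ edge ends in $V_K$. This is clear if $R$ consists only of leaf edges.

Otherwise, (5) shows that $\delta=1$, that $\lambda_0=\dots=\lambda_K=0$, and that $R$ consists of $\alpha$ leaf edges and one bridge of $H_{K-1}$. Since $H$ is connected, this bridge has an end $w\notin V_K$.

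Each of the $\alpha$ vertices outside $V_K$ with $d_i$ odd is incident with a leaf edge. By parity, $\deg_R(w)\ge3$ if $d_w$ is odd, and $\deg_R(w)\ge2$ if $d_w$ is even. So at least $\alpha+2$ of the $2\alpha+2$ edge ends lie outside $V_K$. ∎

Call a vertex *small* if it has degree at most 2 in $H$. There are at least two small vertices. There are at least three if $H$ is disconnected, since some component contains a cycle.

**Step 1: $z+\beta\ge2$, and (A) is impossible when $K\ge1$.**

Suppose $z+\beta\le2$. A small vertex $i$ has $d_i-2K=2$ or $r_i>0$. So the number of small vertices is at most
$$\omega_2+\sum r_i=z+2\beta-2\delta\le4-2\delta .$$
Hence either $\delta=0$, or $\delta=1$ and $H$ is connected. By Lemma 7, the number of positive residuals is at most $\sum\lceil r_i/2\rceil\le\alpha+\beta-\delta$. Therefore
$$2\le\#\{\text{small vertices}\}\le z+\beta-\delta\le2 .$$
Equality holds throughout. Thus $z+\beta=2$, $\delta=0$, and $H$ is connected with exactly two small vertices. Moreover, exactly $\alpha$ residuals equal 1, exactly $\beta$ equal 2, and the rest vanish. Every vertex with positive residual is small and has $d_i-2K\ge3$.

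Suppose in addition that $K\ge1$ and $\omega_4=0$. Then $H$ has no vertex of degree 4, and its leaves are exactly the $\beta$ vertices with residual 2. By (7) and (8), it has $s+1$ blocks.

Call a vertex a *tip* of a block if its degree within that block is at most 2. There are at least $2s+2$ pairs (block, tip). If a cut vertex $w$ lies in $j_w$ blocks, then $\sum_w(j_w-1)=s$, and so $\sum_w j_w\le2s$. A tip that is not a cut vertex is small.

Since there are only two small vertices, these bounds are tight. So there are $s$ cut vertices, each lies in two blocks and is a tip of both, and none is small. No vertex has degree 4, so each cut vertex has degree 3 and meets exactly one bridge. Counting the ends of bridges gives $2\,\mathrm{br}(H)=s+\beta$. Thus (A) fails.

**Step 2: (b) holds.**

If $s\ge2$, the two smallest prices sum to $(2-z)^+$, which is at most $\beta$ by Step 1. If $\alpha\ge2$, both are zero. So assume $s\le1$ and $\alpha\le1$.

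By (7), $H$ is connected, $\delta\le1$, and $H$ has at most $s+1$ blocks. One block contains a cycle, so $H$ has at most $s$ leaves. By Lemma 7 and parity, exactly $\alpha$ residuals are odd. Hence $\sum\lfloor r_i/2\rfloor\le\beta$.

Assign to each small vertex $i$ a term of the price list that is at most $\lfloor r_i/2\rfloor$:

* If $r_i$ is odd, use a zero coming from an entry 1.
* If $r_i$ is even and $\deg_H(i)=2$, use the price $r_i/2$ of the even entry $d_i-2K$.
* If $r_i$ is even and $\deg_H(i)=1$, then $r_i\ge2$. Use one of the $s$ further ones.

Distinct vertices can be given distinct terms. There are at least two small vertices, so (b) follows.

**Step 3: (B) is impossible when $K\ge1$.**

Suppose (B) holds. Then $\alpha=0$, and $G$ has exactly two vertices $u,w$ of odd degree. Only $u$ and $w$ can be nonisolated in $\partial H$. Since $p_K=2s+3$, equations (1) and (4) give
$$1\ge e(\partial H)=2\delta+3\bigl(c(H)-1\bigr)+\mathrm{br}(H)+f(H).$$
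So $\delta=0$ and $c(H)=1$, and (8) gives $\mathrm{br}(H)=e(\partial H)$. There are no leaf edges, and by (5) no earlier $H_k$ has a bridge.

Thus $G$ consists of edge-disjoint cycles together with either no further edge, or the edge $uw$ and exactly one other edge. In neither case is $\{u,w\}$ the set of vertices of odd degree. This contradiction completes the proof of necessity. ∎

## 4. Sufficiency in Theorem 1

In this section $F$ and $\beta$ vary. A *state* is a pair $(F,\beta)$ such that $F$ is a sequence of $N$ positive integers with an odd entry, $\beta\ge0$ is an integer, and $\sum F=2M+2\beta$ for an integer $M\ge N$. Let $\omega_j$ be the multiplicities in $F$, and put
$$s=2N-3-M-\omega_1,\qquad z=\omega_1+\omega_2,\qquad X=\sum_{a\in F}(a-4)^+ .$$
Evaluating $\sum_{a\in F}(a-4)$ gives
$$\omega_1+2\omega_2+\omega_3+2\beta=6+2s+X. \tag{9}$$
A state is *good* if $s\ge0$, $\omega_2\le2s+2$, condition (b) holds, and neither (A) nor (B) holds.

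By (6), the pair $(F,\beta)$ of Theorem 1 is a state with $N=p_K+\alpha$, $M=q_K+\alpha$ and the same value of $s$. If $s\ge0$, it satisfies $\omega_2\le2s+2$ by the choice of $K$.

### 4.1 Reducing to $\beta=0$

To *spend* on an entry $a\ge3$ is to replace $a$ by $a-2$ and $\beta$ by $\beta-1$. This preserves $N$, $M$ and the parity of every entry.

**Lemma 8.** *In a good state with $\beta\ge1$, one can spend so as to obtain a good state.*

*Proof.* We use three observations.

* Spending on $a\ge5$ preserves $s$, $\omega_1$ and $\omega_2$, and cannot create (B).
* Spending on a 4 preserves $s$ and increases $\omega_2$ by one.
* Spending on a 3 increases $\omega_1$ by one and decreases $s$ by one. It cannot create (A) or (B).

Also, (b) is automatic when $z\ge2$.

*Case 1: $z\ge2$ and $X>0$.* Spend on an entry at least 5. The result is good unless it satisfies (A), which requires $z=2$, $\beta=1$ and $s$ odd. In that event, (9) gives $\omega_3\ge2s+X>0$, and we spend on a 3 instead. The result is good because $s\ge1$ and $\omega_2\le2$.

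*Case 2: $z\ge2$ and $X=0$.* Here $\omega_1+\omega_3$ is even and positive.

If $\omega_3\ge\omega_1+2$, then (9) gives $2s\ge2z-2\ge z$. So $s\ge1$ and $\omega_2\le2s$, and spending on a 3 works.

Otherwise $\omega_3\le\omega_1$, so $\omega_1\ge1$. Since $\sum F>2N$, there is a 4. Spend on it. By (9) and $s\ge0$, we have $2s+2\ge\max(2\omega_2,2)\ge\omega_2+1$. The new state contains a 1 and has at least three entries at most 2, so it avoids (A) and (B).

*Case 3: $z\le1$.* After spending there are at most two 2's, so the bound on $\omega_2$ will follow from $s\ge0$.

If $s\ge1$ and $\omega_3\ge1$, spend on a 3. A price 1 becomes a price 0. The list had at most one zero, so the sum of its two smallest terms drops by one, and (b) is preserved.

If $s\ge1$ and $\omega_3=0$, there is an odd entry at least 5, because $F$ has at least two odd entries. Spend on it. The price list does not change. Its two smallest terms sum to at most $1+(1+X/2)$, while (9) gives $\beta-1\ge2+X/2>2$. So (b) holds and (A) fails in the new state.

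If $s=0$, the second smallest price comes from an even entry at least 4. Spend on that entry, which preserves (b). When $s=0$, condition (b) excludes both exceptions. Under (B) there would be only one price. Under (A) we would have $z=\beta=1$, and the second smallest price would be at least 2. ∎

### 4.2 Realizing a state with $\beta=0$

Consider connected graphs whose blocks are edges or MOPs. Call such a graph *thin* if every vertex lies in at most two blocks. Call it *tame* if this holds when we disregard end blocks that are edges or triangles.

Tame graphs are liftable. Attaching pendant edges and triangles at any vertices of a thin graph gives a tame graph. Attaching one at a vertex of degree at least 3 in a tame graph preserves tameness: if such a vertex lies in an edge block or a triangle block, it is already a cut vertex.

**Lemma 9.** *If $(F,0)$ is good, then $F$ has a tame realization.*

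*Proof.* We use induction on $N$. Condition (b) says that $z\ge2$. Put $x=z-2$ and $y=s-x$. Then (9) becomes
$$\omega_3-\omega_1=X+2+2y. \tag{10}$$

When $y\ge0$, let $F^*$ be obtained by replacing $\omega_1$ pairs $(1,3)$ by $\omega_1$ twos. It has $x+2$ twos, $X+2+2y$ threes, and the same larger entries as $F$. A thin realization of $F^*$ gives a tame realization of $F$: attach leaves at $\omega_1$ vertices of degree 2.

**Case 1: $y\ge1$.** Suppose a thin graph has a vertex $w$ of degree 2 that is not a cut vertex. Each operation below gives another thin graph with such a vertex.

| Operation | Net entries added |
|---|---|
| (i) Join $w$ to a new triangle by a path with $j$ inner vertices | $3^2,\ 2^{j+1}$ |
| (ii) Join $w$ to an ear of a new diamond by a path with $j$ inner vertices | $3^4,\ 2^{j}$ |
| (iii) Identify $w$ with an ear of a new diamond | $3^2,\ 4$ |

Start with a strip having two 2's, $X+2$ threes, and all entries of $F^*$ that are at least 4.

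* If $y$ is even, apply (ii) $y/2$ times, with $x$ inner vertices in total.
* If $y$ is odd and $x\ge1$, apply (ii) $(y-1)/2$ times with $j=0$, and then (i) with $j=x-1$.
* If $y$ is odd and $x=0$, there is a 4, because (A) fails. Omit one 4 from the initial strip. Apply (ii) $(y-1)/2$ times with $j=0$, and then (iii).

In each case we obtain $F^*$.

**Case 2: $y=0$.** If $x=0$, then $F^*$ is realized by a strip. Let $x\ge1$, and suppose first that $F^*$ has an entry $a\ge4$. Each modification below produces the degree sequence of a strip, from which we recover $F^*$.

* If $x\ge2$, delete $x$ twos and one 3, and decrease $a$ by 1. Join the vertex of decreased degree to a new triangle by a path with $x-2$ inner vertices.
* If $x=1$ and $a\ge5$, delete one 2 and two 3's, and decrease $a$ by 2. Identify the vertex of decreased degree with an ear of a new diamond.
* If $x=1$ and $a=4$, delete one 2 and this 4. Attach a pendant triangle at an ear of the strip.

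Otherwise $F^*=(3^2,2^{x+2})$. If $x\ge2$, take two triangles joined by a path with $x-2$ inner vertices. If $x=1$, then $s=1$, and $1\le\omega_1\le3$ because (B) fails. In this case we realize $F$ directly. Attach a path of length two at an ear of a diamond, which gives the degrees $(3^3,2^2,1)$. Then attach leaves at $\omega_1-1$ vertices of degree 2.

**Case 3: $y<0$.** Now $z\ge s+3$. We use two reductions.

* (R1) If $\omega_1\ge2$ and some entry is at least 4, delete a 1 and decrease that entry by 1.
* (R2) If $\omega_1\le1$, $s\ge1$ and some entry is at least 5, delete two 2's and decrease that entry by 2.

Both reductions leave an odd entry. Both preserve $M\ge N$; for (R2), this is because the new sum is even and at most one entry is 1. Both preserve $s\ge0$, $\omega_2\le2s+2$ and $z\ge2$, and neither creates (B). Each increases $y$ by one. So the new value of $y$ is at most 0, whereas (A) would require $y=s\ge1$.

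The reduced state is therefore good. Realize it by induction, and attach a pendant edge or triangle at the vertex of decreased degree. That vertex has degree at least 3, so the result is tame.

If $\omega_1=0$, then $s+3\le\omega_2\le2s+2$ gives $s\ge1$. Also $X>0$, since otherwise (10) leaves no odd entry. So (R2) applies. Only three situations remain.

* *All entries are at most 3.* Then (10) and $M\ge N$ give $\omega_3=\omega_1\ge1$. Take a triangle with a pendant path, with degrees $(3,2^{z-1},1)$. Attach leaves at $\omega_1-1$ vertices of degree 2.
* *$\omega_1=1$, $s=0$, and some entry is at least 4.* Then $\omega_2=2$. Deleting the 1 and decreasing that entry by 1 gives the sequence of a strip. Reattach the leaf.
* *$\omega_1=1$ and the largest entry is 4.* Then (10) forces $y=-1$ and $F=(4^j,3,2^{s+2},1)$ with $j\ge1$. Take a strip with degrees $(4^{j-1},3^2,2^2)$. At a vertex of degree 3, attach a pendant path with $s$ inner vertices. ∎

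### 4.3 Completing the proof

Assume (a)–(c), and suppose first that neither (A) nor (B) holds. Then $(F,\beta)$ is good. Lemmas 8 and 9 give a liftable graph with $q_K+\alpha$ edges whose degrees are at most the corresponding entries of $F$ and have the same parities.

Of the $\alpha$ leaves that correspond to the ones in $F$, delete $\alpha_K$. Label the remaining $n_{2K+1}$ by the indices with $d_i=2K+1$. The graph is still liftable, has $m_K$ edges, and has at most $\alpha_K$ odd residuals. It is a $K$-model, so $d$ is outerplanar by Lemma 6.

It remains to treat (A) and (B) when $K=0$. Here $F=d$ and $\beta=0$.

Under (A), equation (10) gives $\omega_3\ge\omega_1+4$. Deleting two 3's decreases $s$ by one and gives a good state. Realize it by Lemma 9, and choose an ear of a MOP block. Subdivide the two edges of the block at that ear, and join the two new vertices. This preserves outerplanarity and restores the two 3's.

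Under (B), condition (b) gives $s\ge1$. Deleting a 2 decreases $s$ by one and gives a good state. Realize it and subdivide an outer edge. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Once $L$ is defined, write $S=\sum_i(d_i/2-L-1)^+$.

### 5.1 Necessity

Let $G$ be an outerplanar realization of $d$, and suppose $t_1>0$. Every $H_k$ has only even degrees, and hence no bridges. There are no leaf edges.

Colour the faces of $G$ properly in black and white, with the outer face white. The lengths of the black faces sum to $m$. So the sum of $(\text{length}-3)$ over the black faces is congruent to $\varepsilon$ modulo 3, and $f(G)\ge\varepsilon$. By (4),
$$e(H_1)\ge2m-3(n-1)+\varepsilon=3t_1 .$$
Likewise, $e(H_k)\ge3t_k>0$ implies $e(H_{k+1})\ge3t_{k+1}$. Since $V_k$ is eventually empty, there is an $L$ with $t_1,\dots,t_L>0\ge t_{L+1}$. By (3),
$$\mathrm{bl}(H_k)+f(H_k)\le\sigma_k+1\qquad(0\le k\le L). \tag{11}$$
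This gives $\sigma_0\ge\varepsilon$ and $\sigma_k\ge0$.

For an outerplanar graph $J$, let $g(J)$ be $f(J)$ plus the number of components that contain an edge. We claim that
$$g(\partial J)\le\mathrm{bl}(J)+f(J). \tag{12}$$
Deleting an edge increases $g$ by at most one. Indeed, deleting a bridge adds at most one such component, deleting an inner edge adds one to $f$, and deleting any other edge does not increase $g$.

If $T$ is a MOP, then $\partial T$ is chordal. Its edges lie in one component, because they correspond to the edges of the dual tree and two sides of a triangle share a vertex. So $g(\partial T)\le1$. A 2-connected block $B$ is obtained from a MOP by deleting $f(B)$ chords, so $g(\partial B)\le1+f(B)$. Summing over blocks proves (12).

Let $H_L$ have $v'$ nonisolated vertices, lying in $c'$ components. The bound $\deg_{H_L}(i)\le d_i-2L$ gives $e(H_L)-v'\le S$. So $H_L$ has at most $S+c'$ inner faces. Every edge lies on an inner face. Using (11) and (12), we obtain
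$$3t_L\le e(H_L)\le3(S+c')+f(H_L)\le3\bigl(S+g(H_L)\bigr)\le3(S+\sigma_{L-1}+1).$$
This is the remaining condition. ∎

### 5.2 Sufficiency

We need a simple construction of triangular cacti (cf. [8]).

**Lemma 10.** *If $u\ge1$ and $b_1,\dots,b_{2u+1}$ are positive integers with sum $3u$, then $(2b_1,\dots,2b_{2u+1})$ has a liftable realization.*

*Proof.* Suppose $h$ of the $b_i$ exceed 1. Form a chain of $h+1$ triangles with $h$ distinct cut vertices, one for each such $i$. Attach $b_i-2$ pendant triangles at the cut vertex $i$. There are $1+\sum(b_i-1)=u$ triangles, and hence $2u+1$ vertices. ∎

**The case $t_1\le0$.** Put $u=m-n+1$. Then $n\ge2u+1$, and at most $u-1$ entries exceed 2. Delete $n-2u-1$ twos and apply Lemma 10. Restore the twos by subdividing an edge.

From now on, assume that $t_1>0$ and that the conditions of Theorem 2 hold.

**The case $\varepsilon=0$.** By (1), $m_k=3t_k$ for $k\ge1$, and $s_k=\sigma_k$ for $k\ge0$. By Lemma 6, it suffices to construct an $(L-1)$-model. Put
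$$t=t_L,\qquad \sigma=\sigma_{L-1},\qquad u=\min(t,S+1),\qquad j=t-u .$$
Then $u\ge1$ and $0\le j\le\sigma$. For $i\in V_L$, put $b_i=d_i/2-L$. We have $p_L\ge2t+1$ because $t_{L+1}\le0$. Also, (2) gives $\sum b_i=p_L+S\ge3t$.

Let $U$ consist of $2u+1$ indices with the largest $b_i$. Either $b_i\ge2$ throughout $U$, or $\sum_Ub_i=2u+1+S$. In both cases $\sum_Ub_i\ge3u$. Choose integers $1\le b_i'\le b_i$ for $i\in U$ with sum $3u$. Lemmas 10 and 4 give a MOP $T$ on $3u+3$ vertices in which $i\in U$ has degree $2b_i'+2$ and all other vertices are ears.

If $j>0$, then $u=S+1$. In that case every index in $V_L\setminus U$ has $b_i=1$, and there are at least $3t-S-(2u+1)=3j$ such indices.

A *sun* is a triangle with an ear on each side; its degrees are $(4^3,2^3)$. Take as *pieces* the MOP $T$, together with $j$ suns and $\sigma-j$ triangles. In each piece other than $T$, choose an ear as its *root*. By (1), the pieces have $3t+3+2\sigma=p_{L-1}$ nonroot vertices and $6t+3+3\sigma=m_{L-1}$ edges.

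Label the degree-4 vertices of the suns by $3j$ indices from $V_L\setminus U$. Label the remaining nonroot vertices, all of degree 2, by the remaining indices of $V_{L-1}$. In doing so, give the indices with the largest $d_i$ to the ears of $T$.

The residuals $d_i-2(L-1)-\deg(i)$ are even and nonnegative. By (2), they sum to $2\beta_{L-1}+2\sigma\ge2\sigma$. Call a piece *active* if it has a positive residual. The degree-4 vertices of the suns have residual zero. So, by the choice of labels, $T$ is active whenever another piece is.

Arrange $T$ and the other active pieces in a chain that starts with $T$. Identify the root of each later piece with a vertex of positive residual in the preceding piece. Then attach each remaining piece, by its root, at any vertex whose residual is still positive. There are $\sigma$ attachments in all, and each uses two units of residual, so this is always possible.

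The pieces outside the chain are end blocks, and every vertex lies in at most two pieces of the chain. The result is therefore an $(L-1)$-model.

**The case $\varepsilon>0$.** Since $\sum(4-d_i)=6+2\sigma_0$, we have $n_2\ge3$. Delete $\varepsilon$ twos to obtain $d'$. Half its sum is divisible by 3, and its value of $\sigma_0$ is $\sigma_0-\varepsilon\ge0$. The numbers $t_k$ and $\sigma_k$ for $k\ge1$ are unchanged, as are $L$ and $S$. If $d'$ satisfies the conditions, realize it and subdivide outer edges $\varepsilon$ times.

Otherwise $L=1$, and
$$j:=t_1-S-1-(\sigma_0-\varepsilon)$$
satisfies $1\le j\le\varepsilon$. Applying (2) to $d'$ gives $p_1+S\ge3t_1$. Hence $n_4\ge p_1-S\ge3t_1-2S\ge3j$.

Delete $3j$ fours from $d'$ to obtain $d''$. Half its sum is divisible by 3, and its parameters satisfy
$$\sigma_0''=\sigma_0-\varepsilon,\qquad t_1''=t_1-j=S+1+\sigma_0'',\qquad p_1''\ge3t_1''-S\ge2t_1''+1 .$$
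So $d''$ satisfies the conditions with $L=1$, and it is outerplanar by the previous case.

Any outerplanar graph with positive even degrees has a vertex $w$ of degree 2. Subdivide an edge at $w$ by a new vertex $w'$. Add a vertex $w''$ adjacent to $w$ and $w'$, and then add an ear on each of $ww''$ and $w'w''$. This preserves outerplanarity and adds one 2 and three 4's to the degree sequence.

Apply this operation $j$ times to a realization of $d''$, and then subdivide outer edges $\varepsilon-j$ times. The result realizes $d$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Reject if the sum is odd or exceeds $4n$. If $m<n$, output a caterpillar together with a matching. Otherwise compute the numbers $n_j$ and $p_k$ by counting, and test Theorem 1 or Theorem 2. For Theorem 2, stop the recurrence as soon as $t_{k+1}\le0$ or $\sigma_k<0$. All numbers involved are $O(n)$, and the tests take $O(n)$ time.

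The sufficiency proofs are constructive. Lemma 8 and the reductions in Lemma 9 perform $O(n)$ steps, since each step decreases $\sum F$. Each step takes constant time if the entries are kept in six lists: the values 1, 2, 3 and 4, the larger odd values, and the larger even values. The only case that needs prices is $s=0$, $z\le1$ in Lemma 8. There, the two cheapest entries are found once, and they remain the cheapest until $z=2$.

The explicit constructions in Sections 4 and 5 take linear time. The step from a $(k+1)$-model to a $k$-model takes $O(m_k)$ time. Since $s_k\ge0$, equation (1) gives
$$m_k\ge2p_k-3-s_k\ge2m_{k+1}.$$
So these steps take $O(m_0)=O(n)$ time in total. ∎
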